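\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dpl}{{\dotplus}}
\newcommand{\sk}{{\lozenge}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\symd}{\mathbin{\triangle}}

\title[Fixed points of the computable Friedman-Stanley jump]{Fixed points and exact levels of the\\ computable Friedman-Stanley jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the fixed points of the computable Friedman-Stanley jump: their degrees form a copy of the enumeration degrees fixed by the double skip. Among Boolean combinations of $\Sigma^1_1$ sets, the only fixed points are the universal $\Sigma^1_1$ and the universal $\Pi^1_1$ equivalence relations. We also compute every transfinite jump of the identity, and determine the ordinals at which jumps depend on notations.
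\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $R$ be equivalence relations on $\omega$. A \emph{computable reduction} of $E$ to $R$ is a computable function $f$ such that
\[x\mathrel{E}y\iff f(x)\mathrel{R}f(y),\]
and we write $E\leq R$ when one exists. This is the effective counterpart of Borel reducibility. Clemens, Coskey, and Krakoff \cite{CCK} supplied it with a counterpart of the jump of Friedman and Stanley \cite{FS}.

\begin{defn}
The \emph{jump} $E^\dpl$ of $E$ relates $i$ to $j$ when the c.e.\ sets $W_i$ and $W_j$ meet the same $E$-classes. It is iterated along Kleene's $\O$ by
\[E^{\dpl 1}=E,\qquad E^{\dpl 2^a}=(E^{\dpl a})^\dpl,\qquad E^{\dpl 3\cdot 5^e}=\bigoplus_n E^{\dpl\phi_e(n)}.\]
We always have $E\leq E^\dpl$. We call $E$ a \emph{fixed point} if $E^\dpl\leq E$.
\end{defn}

It is shown in \cite{CCK} that every hyperarithmetic (HYP) set is $m$-reducible to every fixed point, and that a universal $\Sigma^1_1$ equivalence relation is a fixed point. Andrews and San Mauro strengthened the first statement as follows, where $\Id$ is equality on $\omega$.

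\begin{thm}[{\cite[Section 6]{AS}}]\label{AS}
Each HYP equivalence relation reduces to $\Id^{\dpl a}$ for some $a\in\O$, and hence to every fixed point.
\end{thm}

This theorem leaves three questions open. What are the fixed points, and what exactly reduces to each of them? What happens when $\Id$ is replaced by an arbitrary equivalence relation? How large must $a$ be? We answer all three, and we complete the analysis of notations begun in \cite{AS}.

\subsection{Preliminaries}
Equivalence relations have domain $\omega$ and are identified with sets of coded pairs, so $E\leq R$ implies $E\leq_m R$. We write $X=_EY$ when $X$ and $Y$ meet the same $E$-classes. The join $\oplus_nE_n$ places a copy of $E_n$ on the $n$th column of $\omega$, and $E\times R$ is the coordinatewise product. An equivalence relation is \emph{universal} for a class if it belongs to the class and all equivalence relations in the class reduce to it. For a set $A$, let $R_A$ have $\{0\}\cup\{x+1:x\in A\}$ as one class, all other classes being singletons. Then $A\leq_mR_A\leq_eA$, where $\leq_e$ is enumeration reducibility.

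Let $(\Psi_e)_{e\in\omega}$ list the enumeration operators, and put $K_X=\oplus_e\Psi_e(X)$. The \emph{skip} of $X$, studied in \cite{skip}, is $X^\sk=\overline{K_X}$. Thus $A\leq_eX$ if and only if $\overline A\leq_mX^\sk$, and $X\leq_eY$ implies $X^\sk\leq_mY^\sk$. Write $\forall B=\{x:\forall n\,\langle x,n\rangle\in B\}$, and define $\exists B$ similarly. Then
\begin{equation}\label{skipeq}
A\leq_mX^{\sk\sk}\iff A=\forall B\text{ for some }B\leq_eX.
\end{equation}
Indeed, the left side says that $\overline A\leq_e\overline{K_X}$. In that case $x\in A$ holds exactly when every finite set occurring in an axiom for $x$ meets $K_X$, and this has the required form. Conversely, if $B\leq_eX$ then $\overline B\leq_mX^\sk$, so $\exists\overline B\leq_eX^\sk$.

We call $X$ \emph{closed} if $X^{\sk\sk}\leq_eX$. By \eqref{skipeq}, this means that the class $\{A:A\leq_eX\}$, which is always closed under $\wedge$, $\vee$ and $\exists$, is also closed under $\forall$. It also means that the enumeration degree of $X$ is fixed by the double skip. If $X$ is closed, so is $X^\sk$. Closed sets were shown to exist in \cite{skip}.

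For $\O$ and the sets $H(a)$ we follow \cite{Sacks}. We write $P(a)=2^a$, and $a_n=\phi_e(n)$ when $a=3\cdot5^e$ is a limit notation. Note that $P^k(a_n)\leq_\O a_{n+k}$, and that from $b<_\O a$ we can find $n$ with $b<_\O a_n$. For $c\leq_\O d$ we have $H(c)\leq_mH(d)$ and $E^{\dpl c}\leq E^{\dpl d}$, uniformly in $c$ and $d$. By Spector's theorem, the Turing degree $\emptyset^{(\alpha)}$ of $H(a)$ depends only on $\alpha=\abs a$. As in \cite{AK}, $\Sigma^0_{n+1}$ means c.e.\ in $\emptyset^{(n)}$, while for infinite $\beta$, $\Sigma^0_\beta$ means c.e.\ in $\emptyset^{(\beta)}$. The letter $\lambda$ denotes a computable limit ordinal.

\subsection{Fixed points and levels of the jump hierarchy}
Our main result, proved in Section~\ref{sec:fixed}, describes the fixed points and the relations below them.

\begin{thm}\label{main}
An equivalence relation $E$ is a fixed point if and only if $E$ is closed and every equivalence relation $R\leq_eE$ satisfies $R\leq E$.

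The map $E\mapsto\deg_e(E)$ induces an order isomorphism from the degrees of fixed points, under computable reducibility, onto the enumeration degrees fixed by the double skip.
\end{thm}

Thus the gap between $m$-reducibility and computable reducibility, which Theorem~\ref{AS} closes for HYP relations, disappears for all relations when the target is a fixed point. In Section~\ref{sec:O} we deduce that a $\Sigma^1_1$ fixed point bounds every $\Sigma^1_1$ equivalence relation. In fact, more is true.

\begin{thm}\label{btt}
Let $E$ be a Boolean combination of $\Sigma^1_1$ sets, that is, $E\leq_{btt}\O$. Then $E$ is a fixed point if and only if it is universal for $\Sigma^1_1$ or universal for $\Pi^1_1$.

On the other hand, there is a fixed point $E\leq_{tt}\O$ which is neither $\Sigma^1_1$ nor $\Pi^1_1$.
\end{thm}

Both theorems rest on Section~\ref{sec:enum}, where we show how one jump converts enumeration reductions into computable reductions. That section also answers the second question. Iterate the double skip by setting $S^E(1)=E$, $S^E(P(a))=S^E(a)^{\sk\sk}$, and $S^E(a)=\oplus_nS^E(a_n)$ at limits.

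\begin{thm}\label{cofinal}
For any equivalence relations $E$ and $R$, we have $R\leq E^{\dpl a}$ for some $a\in\O$ if and only if $R\leq_eS^E(a)$ for some $a\in\O$.
\end{thm}

For $E=\Id$ the second condition says that $R$ is HYP, so we recover Theorem~\ref{AS}. In Section~\ref{sec:levels} we identify each $\Id^{\dpl a}$ with a relation built from equality of relatively c.e.\ sets, which answers the third question.

\begin{thm}\label{optimal}
Let $\beta\geq1$ be a computable ordinal and let $b\in\O$. Every $\Sigma^0_\beta$ equivalence relation reduces to $\Id^{\dpl b}$ if and only if
\[\abs b\geq\begin{cases}\lfloor n/2\rfloor+1&\text{when }\beta=n<\omega,\\ \lambda+\lfloor n/2\rfloor+2&\text{when }\beta=\lambda+n.\end{cases}\]
The same holds for $\Pi^0_\beta$.
\end{thm}

The finite case is in \cite{AS}. Above a limit, the construction there spends two jumps on each level of the hierarchy, and it produces one particular notation. Here one jump gains two levels, and any notation will do.

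Andrews and San Mauro \cite[Section 5]{AS} also showed that the degree of $E^{\dpl a}$ depends only on $\abs a$ below $\omega^2$, and that this fails at $\omega^2$. Section~\ref{sec:notations} treats all ordinals.

\begin{thm}\label{notations}
Let $\alpha$ be a computable ordinal. If $\alpha$ is $0$ or has the form $\eta+1$ or $\eta+\omega$, then $E^{\dpl a}\equiv E^{\dpl b}$ for every $E$ and all notations $a,b$ for $\alpha$. Otherwise, $\alpha$ has notations $a,b$ such that $\Id^{\dpl a}$ and $\Id^{\dpl b}$ are incomparable.
\end{thm}

The dividing line is the one Moschovakis \cite{Mos66} found for the $m$-degrees of the sets $H(a)$, and we use his theorem for the negative half.

\section{One jump turns enumeration reductions into reductions}\label{sec:enum}

We first isolate the closure property that we need.

\begin{defn}
We say that $E$ \emph{codes sequences} if it has at least two classes and, from an index for a computable sequence $(x_n)_{n\in\omega}$, we can compute a number, its \emph{code}, so that the codes of $(x_n)$ and $(y_n)$ are $E$-equivalent exactly when $x_n\mathrel Ey_n$ for all $n$.
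\end{defn}

If $E$ codes sequences, then the sets $m$-reducible to $E$ are closed under $\forall$. Also, if $R_n\leq E$ uniformly in $n$, then $\bigcap_nR_n\leq E$. The next lemma is close to observations in \cite[Section 2]{CCK}.

\begin{lem}\label{seq}
The following hold, and (1)--(3) hold uniformly.
\begin{enumerate}
\item If $E$ codes sequences, then $E\times\Id\leq E$.
\item If $E\times\Id\leq E$, then $E^\dpl$ codes sequences.
\item If $\abs b\geq\omega$, then $E^{\dpl b}\times\Id\leq E^{\dpl b}$, and so $E^{\dpl P(b)}$ codes sequences.
\item Every fixed point codes sequences.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix inequivalent $p$ and $q$. Send $\langle x,k\rangle$ to a code for the sequence with $x$ in position $0$, $q$ in position $k+1$, and $p$ elsewhere.

(2) Let $g$ reduce $E\times\Id$ to $E$. Code $(i_n)$ by an index for $\{g(\langle x,n\rangle):n\in\omega,\ x\in W_{i_n}\}$.

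(3) If $b$ is a limit notation, reduce the $k$th copy of column $n$ into column $\langle n,k\rangle\geq n$. Parts (1) and (2) carry the property through successors.

(4) Let $f$ reduce $E^\dpl$ to $E$. For a c.e.\ set $S$ given by an index, let $\lceil S\rceil$ be the $f$-image of that index. Then $\lceil S\rceil\mathrel E\lceil T\rceil$ if and only if $S=_ET$. By induction, the numbers $z_0=\lceil\emptyset\rceil$ and $z_{k+1}=\lceil\{z_k\}\rceil$ are pairwise inequivalent. So the Kuratowski pair
\[\langle x,k\rangle\mapsto\big\lceil\{\lceil\{x\}\rceil,\lceil\{x,z_k\}\rceil\}\big\rceil\]
reduces $E\times\Id$ to $E$. Now apply (2) and compose with $f$.
\end{proof}

The following lemma is the key step. Its parity argument is in the spirit of the graph construction of Cai, F\"urer, and Immerman \cite{CFI}.

\begin{lem}\label{key}
Suppose that $E$ codes sequences. If $R$ is an equivalence relation and $R\leq_eE$, then $R\leq E^\dpl$, uniformly.
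\end{lem}
\begin{proof}
We first find computable functions $u,v$ such that
\[x\mathrel Ry\iff\exists n\ \big(u(\langle x,y,n\rangle)\mathrel Ev(\langle x,y,n\rangle)\big).\]
Read $n$ as a stage $s$ together with a finite list of pairs $\langle p_0,q_0\rangle,\dots,\langle p_{k-1},q_{k-1}\rangle$. If by stage $s$ the enumeration operator has an axiom deriving $\langle x,y\rangle$ from this list, let the values of $u$ and $v$ be codes for $(p_0,\dots,p_{k-1},0,0,\dots)$ and $(q_0,\dots,q_{k-1},0,0,\dots)$. Otherwise let them be two fixed inequivalent numbers.

Regard each $t=\langle x,y,n\rangle$ as an edge joining the vertices $x$ and $y$, and call $t$ \emph{open} if $u(t)\mathrel Ev(t)$. So $x\mathrel Ry$ if and only if an open edge joins $x$ and $y$. For a finite set $D$ of edges, let $\partial D$ be the set of vertices of odd degree in $D$, with loops counted twice. Let $c_D$ be a code for the sequence whose $t$th term is $v(t)$ if $t\in D$, and $u(t)$ otherwise. Then $\partial(D\symd D')=\partial D\symd\partial D'$, and
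\[c_D\mathrel Ec_{D'}\iff\text{every edge in }D\symd D'\text{ is open}.\]
Send $x$ to an index for the c.e.\ set
\[G_x=\{c_D:\partial D=\{0\}\symd\{x\}\}.\]
This set is nonempty, as we may take $D=\{\langle0,x,0\rangle\}$.

Suppose that $x\mathrel Ry$, and fix an open edge $t$ joining them. The map $D\mapsto D\symd\{t\}$ exchanges the boundaries $\{0\}\symd\{x\}$ and $\{0\}\symd\{y\}$, and it preserves the $E$-class of $c_D$. Hence $G_x=_EG_y$.

Conversely, suppose that $G_x=_EG_y$. Then there is a finite set $D\symd D'$ of open edges with boundary $\{x\}\symd\{y\}$. Both ends of an open edge lie in the same $R$-class, so each $R$-class contains an even number of points of this boundary. Hence $x\mathrel Ry$.
\end{proof}

The jump in the conclusion cannot be removed: $\Id^\dpl$ codes sequences and is $\Pi^0_2$-complete, yet some d-c.e.\ equivalence relation does not reduce to it \cite[Section 6]{AS}. The hypothesis cannot be removed either, since there are $E$ with infinitely many classes and $\Id\not\leq E^\dpl$ \cite{CCK}.

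\begin{lem}\label{jumpskip}
For every $E$ we have $E^\dpl\leq_mE^{\sk\sk}$. If $E$ codes sequences, then $E^\dpl\equiv_mE^{\sk\sk}$. Both statements are uniform.
\end{lem}
\begin{proof}
The condition $i\mathrel{E^\dpl}j$ is the conjunction of
\[\forall x\,\forall s\,\big(x\notin W_{i,s}\vee\exists y\in W_j\ x\mathrel Ey\big)\]
with its mirror image. So the first claim follows from \eqref{skipeq}.

Suppose that $E$ codes sequences, and write $E^{\sk\sk}=\forall B$ with $B\leq_eE$. Lemma~\ref{key} gives $R_B\leq E^\dpl$, so $B\leq_mE^\dpl$. By Lemma~\ref{seq}, $E^\dpl$ codes sequences, and therefore $\forall B\leq_mE^\dpl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cofinal}]
Effective transfinite recursion, with Lemma~\ref{jumpskip} at successors, gives $E^{\dpl a}\leq_eS^E(a)$ uniformly in $a$. This proves one direction.

For the other, fix a notation $c$ for $\omega$ and write $\tilde a=c+_\O a$. We show by effective transfinite recursion that $S^E(a)\leq_eE^{\dpl P(\tilde a)}$. This is clear for $a=1$. Since $E^{\dpl P(\tilde a)}$ codes sequences, uniformly in $a$, the successor step is
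\[S^E(a)^{\sk\sk}\leq_m\big(E^{\dpl P(\tilde a)}\big)^{\sk\sk}\leq_mE^{\dpl P^2(\tilde a)}.\]
At a limit $a$, each $S^E(a_n)$ is uniformly enumeration reducible to $E^{\dpl P(\widetilde{a_n})}\leq E^{\dpl P(\tilde a)}$, and hence so is their join.

Now if $R\leq_eS^E(a)$, then Lemma~\ref{key} gives $R\leq E^{\dpl P^2(\tilde a)}$.
\end{proof}

For $E=\Id$, each $S^E(a)$ is HYP, and a recursion using \eqref{skipeq} gives $H(a)\oplus\overline{H(a)}\leq_eS^E(a)$. This justifies the remark following Theorem~\ref{cofinal}.

\section{Fixed points of the jump are fixed points of the double skip}\label{sec:fixed}

For a set $X$, let $U_X$ be the join over all $e$ of the equivalence relations generated by the sets of pairs $\Psi_e(X)$. Passing to the generated equivalence relation only requires a search for a finite chain, so $U_X\leq_eX$. Every equivalence relation $R\leq_eX$ occurs as a column of $U_X$. Taking $R=R_X$, we see that $X\leq_mU_X$.

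\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be a fixed point. It codes sequences by Lemma~\ref{seq}(4). Lemma~\ref{jumpskip} gives $E^{\sk\sk}\leq_mE^\dpl\leq_mE$, so $E$ is closed. If $R\leq_eE$ is an equivalence relation, then $R\leq E^\dpl\leq E$ by Lemma~\ref{key}.

Conversely, suppose that $E$ has these two properties. Then $E^\dpl\leq_mE^{\sk\sk}\leq_eE$, and hence $E^\dpl\leq E$.

It follows that for fixed points $E$ and $F$, we have $E\leq F$ if and only if $E\leq_eF$. Finally, if $X$ is closed, then $U_X\equiv_eX$ has both properties, so $U_X$ is a fixed point in the enumeration degree of $X$.
\end{proof}

\begin{cor}\label{em}
If $E$ is a fixed point and $A\leq_eE$ is any set, then $A\leq_mE$.
\end{cor}
\begin{proof}
We have $A\leq_mR_A$, and $R_A\leq E$ by Theorem~\ref{main}.
\end{proof}

\section{Fixed points computable from $\O$}\label{sec:O}

We use the recursion theorem in the following form: if $B\leq_eX$, then there is an $e$ with $\Psi_e(X)=\{x:\langle e,x\rangle\in B\}$.

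Fix a uniformly computable sequence of nonempty trees $T_i\subseteq\omega^{<\omega}$ such that $\{i:T_i\text{ is well-founded}\}$ is $\Pi^1_1$-complete. A \emph{node} is a node of one of these trees, tagged by $i$, and $p\to p'$ means that $p'$ is a child of $p$. Let $\rk p$ be the usual ordinal rank of $p$, or $\infty$ if $p$ lies on an infinite path. The next lemma is the familiar comparison of stages (see \cite{Mos74}). The point is that any solution of the recursion will serve, whether or not it is the least one.

\begin{lem}\label{compare}
If $X$ is closed, there is a set $C\leq_eX$ such that, for all nodes $p,q$ with $\min(\rk p,\rk q)<\infty$,
\[\langle p,q\rangle\in C\iff\rk p\leq\rk q.\]
\end{lem}
\begin{proof}
Since $X$ is closed, the recursion theorem gives a set $C=\Psi_e(X)$ satisfying
\[\langle p,q\rangle\in C\iff\forall p'\,\big(p\to p'\ \Rightarrow\ \exists q'\,(q\to q'\wedge\langle p',q'\rangle\in C)\big).\]
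We argue by induction on $\min(\rk p,\rk q)$, which drops when both nodes are replaced by children. By the inductive hypothesis, the right side says that each child of $p$ has rank at most that of some child of $q$. This is equivalent to $\rk p\leq\rk q$.
\end{proof}

The following diagonal argument resembles Myhill's proof that creative sets are complete.

\begin{prop}\label{complete}
Let $\Gamma$ be $\Pi^1_1$ or $\Sigma^1_1$. If $X\in\Gamma$ is closed, then $A\leq_eX$ for every $A\in\Gamma$.
\end{prop}
\begin{proof}
First let $\Gamma=\Pi^1_1$. Both $A$ and $K_X$ are $\Pi^1_1$, so there are computable sequences of nodes with
\[x\in A\iff\rk p_x<\infty,\qquad x\in\Psi_e(X)\iff\rk q_{e,x}<\infty.\]
Take $C$ from Lemma~\ref{compare}, and use the recursion theorem to choose $e$ with
\[x\in\Psi_e(X)\iff\langle p_x,q_{e,x}\rangle\in C.\]
If $x\in A\smallsetminus\Psi_e(X)$, then $\rk p_x<\infty=\rk q_{e,x}$. So the pair is in $C$, and $x\in\Psi_e(X)$, a contradiction. If $x\in\Psi_e(X)\smallsetminus A$, then $\rk q_{e,x}<\infty=\rk p_x$. So the pair is not in $C$, again a contradiction. Hence $A=\Psi_e(X)$.

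If $\Gamma=\Sigma^1_1$, then $X^\sk$ is closed and $\Pi^1_1$. By the first case $\overline A\leq_eX^\sk$, so $A\leq_mX^{\sk\sk}\leq_eX$.
\end{proof}

To reach Boolean combinations, we use an argument in the style of Kadin's ``easy/hard'' method for the Boolean hierarchy over NP \cite{Kadin}.

\begin{lem}\label{boolean}
Let $X$ be a Boolean combination of $\Pi^1_1$ sets. Suppose that both $\{\langle z,y\rangle:z\in X\vee y\in X\}$ and $\{\langle z,y\rangle:z\in X\wedge y\in X\}$ are $m$-reducible to $X$. Then $X$ is $\Pi^1_1$ or $\Sigma^1_1$.
\end{lem}
\begin{proof}
By Hausdorff's normal form for Boolean combinations, there are $\Pi^1_1$ sets $A_1\supseteq\dots\supseteq A_n$ such that membership of $y$ in $X$ depends only on the number of $A_i$ containing $y$. Choose $n$ least. We may assume that $n\geq1$. The hypotheses are invariant under complementing $X$, so we may also assume that $X\subseteq A_1$. We show that $X$ is then $\Pi^1_1$.

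Let $j$ be computable with $j(z,y)\in X\iff z\in X\vee y\in X$. The set
\[Z=\{z:\forall y\ j(z,y)\in A_1\}\]
is $\Pi^1_1$ and contains $X$. Suppose that there is some $z\in Z\smallsetminus X$, and put $r(y)=j(z,y)$. Then $y\in X\iff r(y)\in X$, and $r(y)\in A_1$ for every $y$. So $r^{-1}(A_2)\supseteq\dots\supseteq r^{-1}(A_n)$ is a shorter chain for $X$, contradicting the choice of $n$. Hence $X=Z$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{btt}]
Let $E\leq_{btt}\O$ be a fixed point. By Corollary~\ref{em} and Lemma~\ref{boolean}, $E$ lies in $\Gamma$, where $\Gamma$ is $\Pi^1_1$ or $\Sigma^1_1$. Every equivalence relation $R\in\Gamma$ satisfies $R\leq_eE$ by Proposition~\ref{complete}, and so $R\leq E$ by Theorem~\ref{main}.

Conversely, both classes are preserved by the jump, so their universal members are fixed points.
\end{proof}

For example, isomorphism of c.e.\ subtrees of $\omega^{<\omega}$ is $\Sigma^1_1$. It is a fixed point, as one sees by attaching infinitely many copies of each listed tree to a new root. So it is universal, which recovers a theorem of \cite{FFHKMM}.

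The counterexample for truth-table reducibility comes from a cut in the rationals. Cuts are a standard source of examples for positive reducibilities, going back to Jockusch \cite{Jockusch}.

\begin{proof}[Proof of the second part of Theorem~\ref{btt}]
Let $(Q_e)_{e\in\omega}$ be the standard list of the $\Pi^1_1$ subsets of $\mathbb Q$. Put $r_e=\inf Q_e$ and $l_e=\sup Q_e$, in the extended reals. For rational $q$, the conditions $r_e<q$ and $l_e>q$ are uniformly $\Pi^1_1$.

Starting with $I_0=[0,1]$, let $I_{s+1}$ be the left or the right closed third of $I_s$, chosen as follows. Let $m_s$ be the midpoint of $I_s$.
\begin{itemize}
\item If $s=2e$, take the right third exactly when $r_e<m_s$.
\item If $s=2e+1$, take the left third exactly when $l_e>m_s$.
\end{itemize}
Let $\rho$ be the point common to all $I_s$. Then $\rho\neq r_e$ and $\rho\neq l_e$ for every $e$. Put $X=\{e:r_e<\rho\}$. We have $e\in X$ exactly when the right third is taken at step $2e$. Each step makes one query to $\O$ and terminates whatever the answer, so $X\leq_{tt}\O$.

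Let $k(x,n)$ be computable. The $\Pi^1_1$ sets
\[\bigcup_nQ_{k(x,n)}\qquad\text{and}\qquad\{q\in\mathbb Q:\forall n\ r_{k(x,n)}<q\}\]
have indices $k_0(x)$ and $k_1(x)$ computable from $x$. Their infima are $\inf_nr_{k(x,n)}$ and $\sup_nr_{k(x,n)}$. Hence
\[\exists n\ k(x,n)\in X\iff k_0(x)\in X,\qquad\forall n\ k(x,n)\in X\iff k_1(x)\in X,\]
where the second equivalence uses $r_{k_1(x)}\neq\rho$. So the sets $m$-reducible to $X$ are closed under $\exists$ and $\forall$. Since $X\neq\emptyset,\omega$, they include all sets enumeration reducible to $X$. Thus $X$ is closed, and $U_X\equiv_mX$ is a fixed point with $U_X\leq_{tt}\O$.

Finally, $L=\{q\in\mathbb Q:q<\rho\}$ is $m$-reducible to $X$, by sending $q$ to an index for $\{q\}$. If $X$ were $\Pi^1_1$, then $L$ would be some $Q_e$, giving $\rho=l_e$. If $X$ were $\Sigma^1_1$, then $\mathbb Q\smallsetminus L$ would be some $Q_e$, giving $\rho=r_e$. Both are impossible.
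\end{proof}

An equivalence relation lying below both universal relations is HYP. So the relations below all fixed points are exactly those of Theorem~\ref{AS}, and there is no least fixed point. There are, however, many fixed points whose degree is minimal among the degrees of fixed points.

\begin{cor}
The universal $\Sigma^1_1$ and $\Pi^1_1$ equivalence relations are minimal fixed points. There are $2^{\aleph_0}$ degrees of minimal fixed points, and some of them bound neither universal relation.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{btt}. The relations below $E$ are its pullbacks under total computable functions. Hence the minimal fixed points form an arithmetical class, and this class has a non-HYP member. By the effective perfect set theorem it has size $2^{\aleph_0}$, while each degree is countable. By Gandy's basis theorem it has a member $E$ with $\omega_1^E=\omega_1^{CK}$, and such an $E$ does not compute $\O$. Both theorems are in \cite[Chapter III]{Sacks}.
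\end{proof}

\section{The exact degree of $\Id^{\dpl a}$}\label{sec:levels}

For an oracle $X$, let $\Eq(X)$ relate $i$ to $j$ when $W_i^X=W_j^X$. The following facts hold uniformly.
\begin{itemize}
\item[(a)] If $R$ is c.e.\ or co-c.e.\ in $X$, then $R\leq\Eq(X)$. Send $x$ to its class, or to the complement of its class.
\item[(b)] If $E$ is c.e.\ in $X$, then $E^\dpl\leq\Eq(X)$. Send $i$ to the $E$-closure of $W_i$.
\item[(c)] $\Eq(X)\leq_TX''$, and $X\leq_TY$ implies $\Eq(X)\leq\Eq(Y)$.
\end{itemize}
The next two lemmas adapt the coding by initial segments used in \cite[Section 6]{AS}.

\begin{lem}\label{succ}
$\Eq(X)^\dpl\equiv\Eq(X'')$, uniformly.
\end{lem}
\begin{proof}
One reduction comes from (b) and (c). For the other, choose uniformly $X$-c.e.\ sets $V_{i,x,m}$ such that $x\in W_i^{X''}$ if and only if some $V_{i,x,m}$ is infinite. Send $i$ to the family of $X$-c.e.\ sets
\[\{\langle x,k\rangle:k\leq n\}\quad(x,n\in\omega),\qquad\{\langle x,k\rangle:k\leq\abs{V_{i,x,m}}\}\quad(x,m\in\omega).\]
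It consists of all nonempty finite initial segments of columns, together with the full $x$th column for each $x\in W_i^{X''}$. So the family and the set $W_i^{X''}$ determine each other.
\end{proof}

\begin{lem}\label{lim}
Suppose that $X_m\leq_TX_n$ uniformly for $m\leq n$. Put $X=\oplus_nX_n$ and $D=\oplus_n\Eq(X_n)$. Then $\Eq(X')\leq D^{\dpl\dpl}$, uniformly.
\end{lem}
\begin{proof}
Fix an oracle machine $\Phi$ such that $x\in W_i^{X'}\iff\exists m\ \Phi^X(i,x,m){\uparrow}$. Let $k(i,x,m)$ be the least $n$ such that this computation halts and queries only columns $\leq n$, with $k(i,x,m)=\omega$ if it diverges. The condition $k(i,x,m)\leq n$ is uniformly c.e.\ in $X_n$.

Represent a sequence $(Y_n)$, with $Y_n=W_{y_n}^{X_n}$ and $n\mapsto y_n$ computable, by an index for $\{\langle n,y_n\rangle:n\in\omega\}$. Two such indices are $D^\dpl$-equivalent exactly when the sequences of sets are equal. For $k\leq\omega$, let $\pi_{x,k}$ be the sequence whose $n$th term is $\{x+1\}$ if $n<k$, and $\{0,x+1\}$ otherwise. These sequences are pairwise distinct, and a representative of $\pi_{x,k(i,x,m)}$ can be computed from $i,x,m$.

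Send $i$ to the family consisting of all $\pi_{x,k}$ with $k<\omega$ and all $\pi_{x,k(i,x,m)}$. This family is
\[\{\pi_{x,k}:x,k\in\omega\}\cup\{\pi_{x,\omega}:x\in W_i^{X'}\},\]
so we have a reduction.
\end{proof}

Write $b\in\O$ as $P^k(c)$, where $c$ is $1$ or a limit notation, and put $b^*=P^{2k}(c)$. If $a$ is a limit notation and $b<_\O a$, then $b^*<_\O a$.

\begin{lem}\label{bounds}
Uniformly in $b\in\O$, we have $\Id^{\dpl b}\leq_TH(b^*)$ and $\Eq(H(b))\leq\Id^{\dpl P^2(b)}$. If $b$ is a limit notation, then moreover $\oplus_n\Eq(H(b_n))\leq\Id^{\dpl b}$ and $\Eq(H(b)')\leq\Id^{\dpl P^2(b)}$.
\end{lem}
\begin{proof}
We use effective transfinite recursion. The case $b=1$ holds because $\Eq(\emptyset)\equiv\Id^\dpl$. For a successor, we have $\Id^{\dpl P(b)}\leq_T(\Id^{\dpl b})''\leq_TH(P(b)^*)$, and Lemma~\ref{succ} gives
\[\Eq(H(b)')\leq\Eq(H(b)'')\leq\Eq(H(b))^\dpl\leq\Id^{\dpl P^3(b)}.\]

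Let $b$ be a limit notation. Since $(b_n)^*<_\O b$, the columns of $\Id^{\dpl b}$ are uniformly computable from $H(b)=H(b^*)$. Also $\Eq(H(b_n))\leq\Id^{\dpl P^2(b_n)}\leq\Id^{\dpl b_{n+2}}$ uniformly, so $\oplus_n\Eq(H(b_n))\leq\Id^{\dpl b}$. Lemma~\ref{lim} now gives $\Eq(H(b))\leq\Eq(H(b)')\leq\Id^{\dpl P^2(b)}$.
\end{proof}

\begin{thm}\label{exact}
Let $b\in\O$ and $n\in\omega$, and let $a$ be a notation for $\lambda$.
\begin{enumerate}
\item If $\abs b=n+1$, then $\Id^{\dpl b}\equiv\Eq(\emptyset^{(2n)})$.
\item $\Id^{\dpl a}\equiv\oplus_k\Eq(H(a_k))$.
\item $R\leq\Id^{\dpl P(a)}$ if and only if $R=\bigcap_kR_k$, where each $R_k$ is an equivalence relation computable from $H(a_k)$, uniformly in $k$.
\item If $\abs b=\lambda+n+2$, then $\Id^{\dpl b}\equiv\Eq(\emptyset^{(\lambda+2n+1)})$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows by iterating Lemma~\ref{succ}. For the other parts, fix a computable increasing function $m$ with $P(a_k)^*<_\O a_{m(k)}$. By Lemma~\ref{bounds}, both $\Id^{\dpl a_k}$ and $\Id^{\dpl P(a_k)}$ are uniformly computable from $H(a_{m(k)})$.

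(2) One reduction is in Lemma~\ref{bounds}. For the other, use (a) to reduce column $k$ into column $m(k)$.

(3) If $R$ has this form, then $R_k\leq\Eq(H(a_k))\leq\Id^{\dpl P(a)}$ uniformly. Since $\Id^{\dpl P(a)}$ codes sequences, $R$ reduces to it. Conversely, $\Id^{\dpl P(a)}=\bigcap_kS_k$, where $i\mathrel{S_k}j$ means that the $k$th columns of $W_i$ and $W_j$ meet the same $\Id^{\dpl a_k}$-classes. The relation $S_k$ is uniformly computable from $H(a_{m(k)})$. Given a reduction of $R$ to $\Id^{\dpl P(a)}$, let $R_{m(k)}$ be the pullback of $S_k$, and let the remaining $R_l$ have one class.

(4) We may choose $a$ so that $b=P^{n+2}(a)$. By (3), $\Id^{\dpl P(a)}$ is co-c.e.\ in $H(a)$, hence computable from $H(a)'$. So (b) and Lemma~\ref{bounds} give $\Id^{\dpl P^2(a)}\equiv\Eq(H(a)')$. Now apply Lemma~\ref{succ} $n$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Put $\hat\alpha=\alpha+1$ for finite $\alpha$, and $\hat\alpha=\alpha+2$ for infinite $\alpha$. Parts (1) and (4) of Theorem~\ref{exact} say that if $\abs c=\hat\alpha$, then $\Id^{\dpl c}\equiv\Eq(Y_\alpha)$, where the $Y_\alpha$-c.e.\ sets are the $\Sigma^0_{2\cdot\alpha+1}$ sets. Let $\alpha$ be least with $\beta\leq2\cdot\alpha+1$. The bound in the theorem is then $\hat\alpha$, and it is sufficient by (a).

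Suppose that $\abs b<\hat\alpha$. If $\alpha=0$, then $\Id^{\dpl b}=\Id$, and noncomputable $\Sigma^0_1$ and $\Pi^0_1$ relations do not reduce to it. Otherwise, we find a $\Delta^0_\beta$ relation with two classes that does not reduce to $\Id^{\dpl b}$. We may replace $b$ by a notation $\geq_\O b$ for the predecessor of $\hat\alpha$.

If $\alpha=\gamma+1$, then $\beta\geq2\cdot\gamma+2$ and $\Id^{\dpl b}\equiv\Eq(Y)$ for $Y=Y_\gamma$. Take the relation with classes $A=Y'\oplus\overline{Y'}$ and $\overline A$. Suppose that $f$ reduces it to $\Eq(Y)$, and pick $z$ belonging to exactly one of the two image sets. Then $\{x:z\in W^Y_{f(x)}\}$ is $A$ or $\overline A$, but neither of these is c.e.\ in $Y$.

If $\alpha$ is a limit, then $\beta\geq\alpha$ and $b=P(a)$ with $\abs a=\alpha$. Take the relation with classes $H(a)$ and $\overline{H(a)}$. If it were an intersection as in Theorem~\ref{exact}(3), it would equal one of the $R_k$. This would give $H(a)\leq_TH(a_k)$, which is false.
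\end{proof}

Clemens, Coskey, and Krakoff \cite[Section 3]{CCK} suggested that every $\Pi^0_{2\cdot\alpha}$ set should be $m$-reducible to some $\Id^{\dpl b}$ with $\abs b=\alpha$. For infinite $\alpha$, exactly one more jump is needed. By Theorem~\ref{exact}, $\Id^{\dpl b}$ is $\Delta^0_{2\cdot\alpha}$ when $\abs b=\alpha$, and is a $\Pi^0_{2\cdot\alpha}$-complete set when $\abs b=\alpha+1$.

\section{Jumps depend on notations only at limits of limits}\label{sec:notations}

The main step is to show that one more jump erases the dependence on a limit notation. We compare two notations through the standard approximations to bisimilarity, which involve ordinals but no notations.

Fix $E$, and form a labelled directed graph on the pairs $(c,x)\in\omega^2$.
\begin{itemize}
\item The vertex $(1,x)$ has label $2x$ and no children.
\item For $d\geq1$, the vertex $(P(d),x)$ has label $1$ and children $(d,y)$ for $y\in W_x$.
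\item The vertex $(3\cdot5^e,\langle n,y\rangle)$ has label $2n+1$, and has the single child $(\phi_e(n),y)$ if $\phi_e(n){\downarrow}$.
\end{itemize}
All other vertices have label $1$ and no children. The set $\operatorname{ch}(v)$ of children of $v$ is uniformly c.e.

Let $v\sim_0w$ mean that the labels of $v$ and $w$ are equal, or are $2x$ and $2y$ with $x\mathrel Ey$. Let $v\sim_{\gamma+1}w$ mean that $v\sim_0w$ and $\operatorname{ch}(v)=_{\sim_\gamma}\operatorname{ch}(w)$. Take intersections at limits. These equivalence relations decrease as $\gamma$ grows.

\begin{lem}\label{bisim1}
If $c\in\O$ and $\gamma\geq\abs c$, then $x\mathrel{E^{\dpl c}}y$ if and only if $(c,x)\sim_\gamma(c,y)$.
\end{lem}
\begin{proof}
We argue by induction on $c$. The case $c=1$ is immediate. Otherwise, by the definition of the iterates, $x\mathrel{E^{\dpl c}}y$ holds exactly when the two labels agree and the two sets of children meet the same $E^{\dpl d}$-classes. Here $d<_\O c$ is the first coordinate of the children. By the inductive hypothesis, this is equivalent to $(c,x)\sim_{\delta+1}(c,y)$, for each $\delta\geq\abs d$. Since $\abs d+1\leq\abs c$, the claim follows for all $\gamma\geq\abs c$.
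\end{proof}

\begin{lem}\label{bisim2}
If $b\in\O$ and $\abs b=\omega+\gamma$, then ${\sim_\gamma}\leq E^{\dpl P(b)}$.
\end{lem}
\begin{proof}
Fix the notation $c\leq_\O b$ for $\omega$. For $c\leq_\O d\leq_\O b$ with $\abs d=\omega+\delta$, we reduce $\sim_\delta$ to $E^{\dpl P(d)}$ by effective transfinite recursion on $d$. By Lemma~\ref{seq}(3), the target codes sequences, uniformly in $d$. So it suffices to write $\sim_\delta$ as an intersection of relations that reduce to it uniformly.

For $d=c$, we have ${\sim_0}\leq E\times\Id\leq E^{\dpl c}$. If $d>_\O c$ is a successor, write $\delta=\epsilon+1$. Then $\sim_\delta$ is the intersection of $\sim_0$ with a relation reducing to $(\sim_\epsilon)^\dpl$, and ${\sim_\epsilon}\leq E^{\dpl d}$ by recursion. If $d>_\O c$ is a limit, find $n_0$ with $c<_\O d_{n_0}$, and write $\abs{d_n}=\omega+\delta_n$ for $n\geq n_0$. Then $\sim_\delta$ is the intersection of the relations $\sim_{\delta_n}$, and these reduce uniformly to $E^{\dpl P(d_n)}\leq E^{\dpl P(d)}$.
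\end{proof}

\begin{prop}\label{erase}
If $a$ and $b$ are notations for a limit ordinal $\lambda\geq\omega^2$, then $E^{\dpl P(a)}\leq E^{\dpl P(b)}$.
\end{prop}
\begin{proof}
Let $i_n$ be an index for the $n$th column of $W_i$. By Lemma~\ref{bisim1},
\[i\mathrel{E^{\dpl P(a)}}j\iff\forall n\ \big(i_n\mathrel{E^{\dpl P(a_n)}}j_n\big)\iff\forall n\ (P(a_n),i_n)\sim_\lambda(P(a_n),j_n).\]
Since $\omega+\lambda=\lambda$, Lemma~\ref{bisim2} gives ${\sim_\lambda}\leq E^{\dpl P(b)}$. As $E^{\dpl P(b)}$ codes sequences, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notations}]
We prove the first statement by induction on $\alpha$. By symmetry, one reduction suffices, and the case $\alpha=0$ is trivial.

Suppose that $\alpha=\eta+1$. If $\eta$ is $0$, a successor, or of the form $\eta'+\omega$, apply the inductive hypothesis and take jumps. Otherwise $\eta$ is a limit ordinal $\geq\omega^2$, and Proposition~\ref{erase} applies.

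Suppose that $\alpha=\eta+\omega$. Let $c<_\O a$ and $d<_\O b$ be the notations for $\eta+1$. By induction $E^{\dpl c}\leq E^{\dpl d}$, and so $E^{\dpl P^k(c)}\leq E^{\dpl P^k(d)}$ uniformly in $k$. Given $n$, search for $k$ with $a_n<_\O P^k(c)$. This gives
\[E^{\dpl a_n}\leq E^{\dpl P^k(c)}\leq E^{\dpl P^k(d)}\leq E^{\dpl b},\]
uniformly in $n$. Hence $E^{\dpl a}\leq E^{\dpl b}\times\Id\leq E^{\dpl b}$ by Lemma~\ref{seq}(3).

For the second statement, we check that $\Id^{\dpl a}\equiv_mH(a)$ for every limit notation $a$. Uniformly in $k$, we have
\[H(a_k)\leq_m\Eq(H(a_k))\leq_mH(P^3(a_k))\leq_mH(a),\]
so this follows from Theorem~\ref{exact}(2). Moschovakis \cite{Mos66} proved that if a computable ordinal $\alpha\neq0$ has neither of the forms $\eta+1$ and $\eta+\omega$, then it has notations $a,b$ for which $H(a)$ and $H(b)$ are $m$-incomparable. For these notations, $\Id^{\dpl a}$ and $\Id^{\dpl b}$ are incomparable.
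\end{proof}

\end{document}
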